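# Local Polynomial Learning of Manifolds with Boundary and its Minimax Optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimax theory for manifold learning is well developed for closed manifolds. Much less is known when the manifold has an unknown boundary. This paper has two aims: to estimate such a manifold at any order of smoothness, and to estimate the distribution it carries. For both we project the data onto estimated tangent planes and use local polynomial fits, which correct for the boundary automatically. Suppose the manifold has dimension $d$ and its boundary has Hölder smoothness $\gamma>1$. For the first aim, we show that the minimax Hausdorff risk has exact order $(\log n/n)^{\gamma/(\gamma+d-1)}$. For curved manifolds this rate was known for $\gamma=2$, up to logarithms. For the second aim, let $d\ge3$ and let the density be $\alpha$-smooth and bounded below. We show that the minimax risk in the Wasserstein distance $W_p$ has exact order
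$$n^{-\frac{\alpha+1}{2\alpha+d}}+n^{-\frac{\gamma+1/p}{\gamma+d-1}}.$$
The second term is the price of not knowing the boundary. It can dominate, and it makes the rate depend on $p$. One estimator attains this rate for every $1\le p<\infty$.

**Short title:** Learning Manifolds with Boundary

## 1 Introduction

High-dimensional observations are often governed by a few parameters, and therefore lie on a low-dimensional manifold $M\subset\mathbb R^D$. Two basic tasks are to recover the set $M$ and to recover the distribution $P$ of the data. The first underlies nonlinear dimension reduction, and the second is the goal of generative modeling.

Both are well understood when $M$ has no boundary. A $d$-dimensional manifold of smoothness $\beta$ can be estimated in Hausdorff distance at the rate $(\log n/n)^{\beta/d}$; see [8, 11] for $\beta=2$ and [2] for higher orders. Suppose further that the density is $\alpha$-smooth and bounded below, that $M$ is smooth enough, and that $d\ge3$. Then $P$ can be estimated in $W_p$ at the rate $n^{-(\alpha+1)/(2\alpha+d)}$ [7]. This rate does not depend on $p$, and it is the same as on a known cube [15]. Adversarial losses are treated in [17].

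However, parameters such as angles of view or light intensities usually vary over a limited range, so that $M$ has a boundary. For a full-dimensional domain, recovering a smooth boundary is a classical problem [12, 14]. For curved manifolds the closest work is that of Aamari, Aaron and Levrard [1]. They proved that the Hausdorff rate in a $C^2$ model is $(\log n/n)^{2/(d+1)}$ up to logarithmic factors. Pointwise density estimation near a boundary is studied in [4, 5].

To our knowledge, three questions have remained open. First, the theory in [1] stops at two derivatives, and its piecewise linear estimator cannot exploit more. Second, its upper and lower bounds do not match. Third, the optimal Wasserstein rate is unknown when a smooth density drops to zero across an unknown boundary, even for a flat domain.

We answer these questions using an idea of Cheng and Wu [6]. They fit a local linear regression in the coordinates of a tangent plane estimated by principal component analysis (PCA). They show that the fit adapts to the sampling density and keeps its order of accuracy near the boundary, whose location is never used. We apply this idea, at higher degree, to the normal coordinates of the data points themselves. The surface containing $M$ is then recovered up to the boundary and slightly beyond it. What remains is a flat problem in the tangent plane, where we locate the boundary and estimate the mass next to it. We call the procedure the Boundary Adaptive Local Polynomial Estimator (BALPE).

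We prove that BALPE attains the two rates in the abstract, and that no estimator improves on them by more than a constant factor. It also estimates tangent spaces and curvature, uniformly up to the boundary, at the rates known for closed manifolds. Throughout, the observations are noise free, and the dimensions and regularity constants are fixed and known.

Section 2 describes the procedure and Section 3 gives its bandwidths. Section 4 states the results, and Section 5 interprets them. Section 6 credits the borrowed ingredients and lists open questions. All proofs are in the Supplementary Materials.

## 2 Model and Estimation Procedure

We observe independent points $X_1,\dots,X_{3n}$ from a distribution $P$ on a compact $d$-dimensional manifold $M\subset\mathbb R^D$, where $2\le d\le D$. The boundary $\partial M$ may be empty. The manifold has smoothness $\beta$, its boundary has smoothness $\gamma$, and the density has smoothness $\alpha$; see Section 4.1. We split the sample into three parts $\mathcal X_1,\mathcal X_2,\mathcal X_3$ of size $n$. All polynomials below have degree at most $\lceil\beta\rceil-1$.

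**The BALPE Algorithm:**

1. From $\mathcal X_1$, construct finitely many charts, each with an estimated tangent plane and inward direction.
2. From $\mathcal X_2$, regress the normal coordinates on the tangent coordinates in each chart.
3. From $\mathcal X_2$, fit a polynomial envelope to the projected points. This gives the set estimates $\widehat M$ and $\widehat{\partial M}$.
4. From $\mathcal X_3$, estimate the density away from the envelope and the mass in thin shells around it. This gives the distribution estimate $\widehat P$.

### 2.1 Tangent plane and inward direction

Fix a small constant $r>0$ and put $a=r/(10d)$. Let $z_1,\dots,z_N$ be a maximal subset of $\mathcal X_1$ with mutual distances at least $a/4$. For each such center $z$, define
$$\Sigma_z=\frac1n\sum_{X\in\mathcal X_1\cap B(z,r)}(X-z)(X-z)^T,\qquad s(v)=\max_{X\in\mathcal X_1\cap B(z,r)}\langle v,z-X\rangle .$$
Let $T$ be the span of the $d$ leading eigenvectors of $\Sigma_z$. Let $e$ minimize $s$ over the unit vectors of $T$, and put $b=s(e)$.

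Take Cartesian coordinates $(x,y)$ with origin $z$, where $x=(x',x_d)\in T$, the $x_d$-axis points along $e$, and $y\in T^\perp$. If $b\le2a$ we speak of a *boundary chart*, with box
$$\{|x'|_\infty\le a,\ -3a\le x_d\le a,\ |y|\le a\}.$$
Otherwise we speak of an *interior chart*, and replace $-3a$ by $-a$. Each chart uses only the observations in its box.

From now on $a$ is the unit of length. Write $I=[-1,1]^{d-1}$ and $R=I\times[-3,1]$. A *$\delta$-cube* is a cube of the grid of mesh $\delta$ in $I$ or $R$, where $\delta\le1$ is a power of two. We omit the chart index $k$ when working in one chart.

### 2.2 Local polynomial regression on the tangent plane

For an $h_0$-cube $Q\subset R$, let $Q^*$ be the concentric cube of side $7h_0$. On $Q$, let $\widehat F$ be the $\mathbb R^{D-d}$-valued polynomial $g$ that minimizes
$$\sum_{(x_i,y_i)\in\mathcal X_2,\ x_i\in Q^*}|y_i-g(x_i)|^2 .\tag{2.1}$$
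Put $\widehat\Phi(x)=(x,\widehat F(x))$. This step does not use the location of the boundary.

### 2.3 Boundary estimation

In a boundary chart, for each $w$-cube $Q\subset I$, solve the following linear program over polynomials $g$:
$$\text{maximize }\int_Q g\quad\text{subject to } g(x_i')\le x_{i,d}\ \text{ for all points of }\mathcal X_2\text{ with }x_i'\in Q.\tag{2.2}$$
On $Q$, let $\widehat\varphi$ be a solution truncated to $[-3,1/2]$, or zero if there is no solution. In an interior chart put $\widehat\varphi=-1$. Define
$$\widehat M=\bigcup_k\widehat\Phi_k\big(\{x\in R:x_d\ge\widehat\varphi_k(x')\}\big),\qquad
\widehat{\partial M}=\bigcup_{\text{boundary charts}}\widehat\Phi_k\big(\{x\in R:x_d=\widehat\varphi_k(x')\}\big).$$

### 2.4 Distribution estimation

Choose a thickness $\varepsilon$ and an integer $J$, and put $\tau=J\varepsilon$. In a boundary chart let $t(x)=x_d-\widehat\varphi(x')$. Define the *core* and the *shells* by
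$$\Omega^-=\{x\in R:t(x)\ge\tau\},\qquad S_j=\{x\in R:(j-1)\varepsilon\le|t(x)|<j\varepsilon\},\quad 1\le j\le J.$$
In an interior chart the core is $[-1,1]^d$ and there are no shells. Let $P_n$ put mass $1/n$ at the $x$-coordinate of each point of $\mathcal X_3$ in the box.

Divide the core into cells as follows. Every $h$-cube contained in $\Omega^-$ is a cell, except that in each vertical column the lowest such cube is merged with the part of $\Omega^-$ below it. On a cell $V$, take an $L^2(V)$-orthonormal basis $\{e_i\}$ of the polynomials and set
$$\widehat\rho^{\,\rm core}(x)=\sum_ie_i(x)\int_Ve_i\,dP_n .$$
Outside the core this function is zero.

For the $j$-th shell, form a histogram in $x'$ with its own bandwidth $w_j$:
$$\widehat\lambda_j(x')=|Q|^{-1}P_n\big(S_j\cap(Q\times\mathbb R)\big),\qquad x'\in Q,\quad Q\text{ a }w_j\text{-cube}.$$
We deposit this mass just inside the core:
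$$\widehat\rho^{\,\rm rim}(x)=\frac{\mathbf 1\{\tau\le t(x)<2\tau\}}{\tau}\sum_{j=1}^J\widehat\lambda_j(x'),\qquad \widehat\rho=\widehat\rho^{\,\rm core}+\widehat\rho^{\,\rm rim}.$$

The charts are joined by the Lipschitz weights
$$\chi_k(z)=\frac{(1-|z-z_k|)_+}{\max\{1/2,\ \sum_i(1-|z-z_i|)_+\}}.$$
Let $\widehat P$ be the normalization to unit mass of the measure
$$\widehat\nu=\sum_k(\widehat\Phi_k)_\#\big[\chi_k(\widehat\Phi_k(x))\,\widehat\rho_k(x)\,dx\big],\tag{2.3}$$
where $\#$ denotes push-forward. We put $\widehat P=\delta_{X_1}$ instead if a step is undefined, if some $\widehat\rho_k$ takes a negative value, or if $\widehat\nu$ has mass farther than $r$ from the sample.

## 3 Bandwidth Selection

Let $K$ be a sufficiently large constant. The bandwidths $h_0,h,w,w_j$ below are rounded up to powers of two. The regression step always uses
$$h_0=(K\log n/n)^{1/d}.$$
To estimate the sets and their curvature, take
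$$w=(\log n/n)^{1/(\gamma+d-1)}.\tag{3.1}$$
To estimate the distribution, take
$$w=n^{-1/(\gamma+d-1)},\quad \varepsilon=w^\gamma,\quad J=\lceil K\log n\rceil,\quad w_j=j^2w,\quad h=n^{-1/(2\alpha+d)}.\tag{3.2}$$

The growth of $w_j$ avoids a logarithmic loss. About $\log n$ shells are needed to cover the true boundary everywhere. But at a given location the boundary reaches the $j$-th shell with probability exponentially small in $j$, so distant shells can be smoothed more.

The PCA radius $r$ stays fixed, whereas in [6] it shrinks faster than the regression bandwidth. A fixed radius suffices here because a slightly tilted plane is still a valid chart, and the linear term of (2.1) absorbs the tilt.

## 4 Theory

The norm of $C^s$ bounds all derivatives up to order $\lceil s\rceil-1$, together with the Hölder constant of exponent $s-\lceil s\rceil+1$ of the highest ones. We write $d_H$ for the Hausdorff distance truncated at one. It equals zero if both sets are empty and one if exactly one is empty. The Wasserstein distance is $W_p(P,P')=\inf(\mathbb E|X-X'|^p)^{1/p}$, where the infimum is over couplings of $P$ and $P'$.

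### 4.1 Assumptions

Fix $1<\gamma\le\beta$ and constants $r_0,L>0$.

**(A1)** The set $M$ is compact and connected. For each $z\in M$ there are Cartesian coordinates $(x',x_d,y)$ with origin $z$ such that
$$M\cap B(z,r_0)=\{(x,F_z(x)):x_d\ge\varphi_z(x')\}\cap B(z,r_0).$$
Here $\|F_z\|_{C^\beta(\mathbb R^d)}\le L$ and $\|\varphi_z\|_{C^\gamma(\mathbb R^{d-1})}\le L$, and $F_z$, $DF_z$, $\nabla\varphi_z$ vanish at the origin.

**(A2)** The distribution $P$ has a density $f$ with respect to the volume measure of $M$, and $1/L\le f\le L$.

**(A3)** For a fixed $0<\alpha\le\beta-1$, each function $x\mapsto f(x,F_z(x))$ extends to $\mathbb R^d$ with $C^\alpha$ norm at most $L$.

Far from the boundary one takes $\varphi_z\equiv-r_0$, so closed manifolds are included. The radius $r_0$ plays the role of a lower bound on the reach. The restriction $\alpha\le\beta-1$ says that the volume element is at least as smooth as the density.

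Let $\mathcal P$ be the class defined by (A1)–(A2), and let $\mathcal P_\alpha$ be the subclass satisfying (A3). The constants $c$, $C$, and those hidden in $\lesssim$ and $\asymp$, depend only on the parameters of the class and on $p$. All statements concern large $n$. "With high probability" means with probability at least $1-Cn^{-2}$. For the lower bounds we assume that $r_0$ is small enough and $L$ is large enough.

### 4.2 Main Theory

The first result concerns the sets. It requires no smoothness of the density.

**Theorem 4.1.** *Let $d\ge2$. Then*
$$\inf_{\widetilde M}\sup_{P\in\mathcal P}\mathbb E\,d_H(\widetilde M,M)\ \asymp\ \inf_{\widetilde B}\sup_{P\in\mathcal P}\mathbb E\,d_H(\widetilde B,\partial M)\ \asymp\ \Big(\frac{\log n}{n}\Big)^{\frac{\gamma}{\gamma+d-1}},$$
*where the infima are over all estimators. With the bandwidth (3.1), $\widehat M$ and $\widehat{\partial M}$ attain these rates. If $\partial M=\emptyset$, then $\widehat{\partial M}=\emptyset$ with high probability, and $\mathbb E\,d_H(\widehat M,M)\lesssim(\log n/n)^{\beta/d}$.*

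Our main result concerns the distribution.

**Theorem 4.2.** *Let $d\ge3$ and $1\le p<\infty$. Then*
$$\inf_{\widetilde P}\sup_{P\in\mathcal P_\alpha}\mathbb E\,W_p(\widetilde P,P)\ \asymp\ n^{-\frac{\alpha+1}{2\alpha+d}}+n^{-\frac{\gamma+1/p}{\gamma+d-1}}.\tag{4.1}$$
*With the bandwidths (3.2), which do not depend on $p$, the estimator $\widehat P$ attains this rate. The second term is a lower bound already for uniform distributions on flat domains.*

### 4.3 Tangent Space and Curvature Estimates

Let $z=(x,y)\in M$ lie in the box of a chart. We estimate the tangent projector and the second fundamental form of $M$ at $z$ by those of the polynomial parametrization $\widehat\Phi$ at $x$. For $\partial M$ we use $x'\mapsto\widehat\Phi(x',\widehat\varphi(x'))$ in the same way. Second fundamental forms are compared as bilinear maps on $\mathbb R^D$, after composition with the tangent projector.

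**Corollary 4.1.** *Let $P\in\mathcal P$ and use (3.1). Let $j=1$ refer to the tangent projector and $j=2$ to the second fundamental form. With high probability:*

1. *If $j<\beta$, the error for $M$ is at most $C(\log n/n)^{(\beta-j)/d}$ at every point of $M$, including boundary points.*
2. *If $j<\gamma$, the error for $\partial M$ is at most $C(\log n/n)^{(\gamma-j)/(\gamma+d-1)}$ at every point of $\partial M$.*

## 5 Implications to Manifold Learning

A boundary affects the three tasks differently. For the tangent spaces and curvature of $M$ it costs nothing, since the first part of Corollary 4.1 gives the rates obtained in [2] for closed manifolds.

For recovery of the set it always has a cost. The exponent $\gamma/(\gamma+d-1)$ is smaller than $\beta/d$, and it stays below one however smooth the manifold is.

For recovery of the distribution there is a transition. The boundary determines the rate exactly when
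$$(\gamma+1/p)(2\alpha+d)<(\alpha+1)(\gamma+d-1).$$
This never happens if $\gamma\ge\alpha+1$. It happens for all large $\alpha$ if $\gamma+2/p<d-1$. For example, take $d=10$, $\alpha=6$, $\beta=7$ and $\gamma=2$:

| Loss | No boundary | Unknown boundary |
|---|---|---|
| $W_1$ | $n^{-7/22}$ | $n^{-6/22}$ |
| $W_2$ | $n^{-7/22}$ | $n^{-5/22}$ |

The exponent $1/p$ has a geometric meaning. Ripples in the boundary of width $w$ and height $w^\gamma$ are invisible when $nw^{\gamma+d-1}\lesssim1$. Exchanging a crest with a neighboring trough can be done by moving a layer of depth $w$ through a distance of order $w^\gamma$. That layer has mass of order $w$, so the cost in $W_p$ is $w^{\gamma+1/p}$.

## 6 Discussions

### 6.1 The Relationship with Earlier Methods

Regression on an estimated tangent plane and its automatic boundary correction come from [6]. Higher-degree polynomial fitting of closed manifolds is due to [2]. The envelope (2.2) is a classical frontier estimator [9], and Lemma A.3 is a multivariate form of the type of bound proved in [10]. For flat boundary fragments, the rate in Theorem 4.1 and the method of its lower bound go back to [12]. That theorem shows that an unknown curved surface of any codimension does not change this rate.

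Negative-order norms were used for Wasserstein estimation in [15, 7], and partitions of unity in [17]. Lemma A.4 is the inequality of Peyre [16] and Ledoux [13], and we follow Ledoux's argument. Counting fresh observations outside a pilot set is a known device in volume estimation [12, 3]. To our knowledge, the boundary term in (4.1) and the graded shell histograms that attain it are new.

### 6.2 Future Directions

1. The bandwidths depend on $\alpha$ and $\gamma$. We have not studied data-driven choices or numerical performance.
2. Theorem 4.2 does not cover $p=\infty$ or $d\le2$.
3. Corners, noisy observations, and densities that decay at the boundary are outside our model.
4. The estimate $\widehat M$ is a union of patches. It would be useful to glue them into a manifold with the topology of $M$.

## References

[1] E. Aamari, C. Aaron and C. Levrard. Minimax boundary estimation and estimation with boundary. arXiv:2108.03135.

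[2] E. Aamari and C. Levrard. Nonasymptotic rates for manifold, tangent space and curvature estimation. *Ann. Statist.* 47, 2019.

[3] E. Arias-Castro, B. Pateiro-López and A. Rodríguez-Casal. Minimax estimation of the volume of a set under the rolling ball condition. *J. Amer. Statist. Assoc.* 114, 2019.

[4] T. Berry and T. Sauer. Density estimation on manifolds with boundary. *Comput. Statist. Data Anal.* 107, 2017.

[5] K. Bertin and N. Klutchnikoff. A minimax theory for pointwise density estimation on geometrically complex domains. arXiv:2611.38359.

[6] M.-Y. Cheng and H.-T. Wu. Local linear regression on manifolds and its geometric interpretation. *J. Amer. Statist. Assoc.* 108, 2013.

[7] V. Divol. Measure estimation on manifolds: an optimal transport approach. *Probab. Theory Related Fields* 183, 2022.

[8] C. Genovese, M. Perone-Pacifico, I. Verdinelli and L. Wasserman. Manifold estimation and singular deconvolution under Hausdorff loss. *Ann. Statist.* 40, 2012.

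[9] P. Hall, B. U. Park and S. E. Stern. On polynomial estimators of frontiers and boundaries. *J. Multivariate Anal.* 66, 1998.

[10] M. Jirak, A. Meister and M. Reiß. Adaptive function estimation in nonparametric regression with one-sided errors. *Ann. Statist.* 42, 2014.

[11] A. K. H. Kim and H. H. Zhou. Tight minimax rates for manifold estimation under Hausdorff loss. *Electron. J. Stat.* 9, 2015.

[12] A. P. Korostelev and A. B. Tsybakov. *Minimax Theory of Image Reconstruction.* Springer, 1993.

[13] M. Ledoux. On optimal matching of Gaussian samples. *Zap. Nauchn. Sem. POMI* 457, 2017.

[14] E. Mammen and A. B. Tsybakov. Asymptotical minimax recovery of sets with smooth boundaries. *Ann. Statist.* 23, 1995.

[15] J. Niles-Weed and Q. Berthet. Minimax estimation of smooth densities in Wasserstein distance. *Ann. Statist.* 50, 2022.

[16] R. Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. *ESAIM Control Optim. Calc. Var.* 24, 2018.

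[17] R. Tang and Y. Yang. Minimax rate of distribution estimation on unknown submanifolds under adversarial losses. *Ann. Statist.* 51, 2023.

[18] A. B. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.

# Supplementary Materials

## A.1 Lemmas

The first lemma reduces the problem to finitely many flat ones. The next two control the regression and the envelope. The last two are the analytic tools for the Wasserstein distance.

**Lemma A.1.** *Let $r$ be a sufficiently small constant. With probability at least $1-Ce^{-cn}$, we have $N\le C$, the open balls $B(z_k,1/2)$ cover $M$, and the following holds in each chart. The part of $M$ in the box is $\Phi(\Omega)$, where*
$$\Phi(x)=(x,F(x)),\qquad \Omega=\{x\in R:x_d\ge\varphi(x')\},$$
$$\|F\|_{C^\beta(R)}+\|\varphi\|_{C^\gamma(I)}\le C,\qquad |\nabla\varphi|\le1/d,\qquad -2.1\le\varphi\le0.1 .$$
*In an interior chart, $\varphi\equiv-1$ and the box misses $\partial M$. In a boundary chart, the part of $\partial M$ in the box is the image under $\Phi$ of the graph of $\varphi$.*

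*The restriction of $P$ to the box projects to a density $\rho$ on $\Omega$ with $c\le\rho\le C$. Under (A3), $\rho$ extends to $R$ with bounded $C^\alpha$ norm.*

*Proof.* We use the original unit of length in this proof. Constants do not depend on $r$, except in the probability bound and the bound on $N$. Put $\kappa=\min(\gamma,2)-1$.

By (A1)–(A2), $P(B(z,\delta))\asymp\delta^d$ for $z\in M$ and small $\delta$. So any $\delta$-separated subset of $M$ has $O(\delta^{-d})$ points. Apply Chernoff's bound to balls centered on finite nets. With the stated probability, $\mathcal X_1$ is $r^{1+\kappa}$-dense in $M$, and every ball centered on $M$ of radius $r/8$ or $r$ contains between $cnr^d$ and $Cnr^d$ of its points. Since $a/4+r^{1+\kappa}<a/2$, the first two claims follow.

Fix a center $z$, use the coordinates of (A1), and put $b_0=-\varphi_z(0)\ge0$. For $|x|\le r$, both $F_z$ and $\varphi_z+b_0$ are $O(r^{1+\kappa})$, and their derivatives are $O(r^\kappa)$. Therefore $\mathcal X_1\cap B(z,r)$ is within Hausdorff distance $O(r^{1+\kappa})$ of the flat convex set
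$$Z=\{(x,0):|x|\le r,\ x_d\ge-b_0\}.$$

*The plane.* For a unit vector $v\in T_zM$, one of the points $\pm rv/2$ lies in $Z$. Near it there is a ball of radius $r/8$, centered on $M$ and contained in $B(z,r)$, on which $|\langle v,X-z\rangle|\ge r/4$. Hence $v^T\Sigma_zv\ge cr^{d+2}$. The other blocks of $\Sigma_z$ are $O(r^{d+2+\kappa})$. By the Davis–Kahan inequality, the angle between $T$ and $T_zM$ is $O(r^\kappa)$.

*The direction.* For a unit vector $v\in T$, let $v_0$ be its normalized projection onto $T_zM$. Then $s(v)=s_Z(v_0)+O(r^{1+\kappa})$, where $s_Z(v_0)=\max_{x\in Z}\langle v_0,-x\rangle$. The minimum of $s_Z$ is $\min(b_0,r)$, so
$$b=\min(b_0,r)+O(r^{1+\kappa}).$$
Suppose $b_0\le r/2$, and let $\vartheta$ be the angle between $v_0$ and the positive $x_d$-axis. If $\vartheta\ge\pi/2$, then $s_Z(v_0)=r$. Otherwise
$$s_Z(v_0)\ge b_0\cos\vartheta+\sqrt{r^2-b_0^2}\,\sin\vartheta\ge b_0+\tfrac r3\sin\vartheta .$$
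Thus $e$ makes an angle $O(r^\kappa)$ with that axis.

*The change of coordinates.* The box lies in $B(z,r/4)$. Up to a rotation of $\mathbb R^d$, the map sending $x$ to the new tangent coordinates of $(x,F_z(x))$ has derivative within $O(r^\kappa)$ of the identity on $|x|\le r$. It also has bounded $C^\beta$ norm. The inverse function theorem gives $F$, with $|F|=O(r^{1+\kappa})$.

If $b_0>r/2$, the chart is interior and its box misses $\partial M$. If $b_0\le r/2$, apply the same argument to the parametrization $x'\mapsto(x',\varphi_z(x'),F_z(x',\varphi_z(x')))$ of $\partial M$. It has bounded $C^\gamma$ norm because $\gamma\le\beta$. The projected boundary is therefore a $C^\gamma$ graph with slope $O(r^\kappa)$ and height $-b+O(r^{1+\kappa})$. For small $r$, this height lies in $[-2.1a,0.1a]$ if $b\le2a$, and below $-a$ if $b>2a$.

Finally, $\rho=(f\circ\Phi)\det(\mathrm{Id}+DF^TDF)^{1/2}$. This gives the claims about $\rho$, since $\alpha\le\beta-1$. We now fix $r$ and rescale so that $a=1$. ∎

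In all upper bounds we condition on $\mathcal X_1$ and assume the conclusions of Lemma A.1. Note that $M$ has bounded diameter, because it is connected and covered by boundedly many balls of fixed radius.

We use the equivalence of norms on polynomials in the following form. There is $C_0\ge1$ such that, for every polynomial $g$ of our degree and every cube $Q$ of side $\delta$,
$$\|g\|_{\infty,Q}\le\frac{C_0}{|Q|}\int_Q|g|,\qquad \operatorname{osc}_{Q'}g\le\frac{C_0}{m}\|g\|_{\infty,Q}\tag{A.1}$$
for each subcube $Q'$ of side $\delta/m$. Also $|D^jg|\lesssim\delta^{-j}\|g\|_{\infty,Q}$ within distance $O(\delta)$ of $Q$. Fix an integer $m\ge4C_0^2$.

**Lemma A.2.** *With high probability, for every integer $0\le j<\beta$,*
$$|D^j\widehat F-D^jF|\lesssim h_0^{\beta-j}\quad\text{on }\ \Omega^+=\{x\in R:x_d\ge\varphi(x')-h_0\}.$$

*Proof.* Divide every $h_0$-cube into $m^d$ equal subcubes. For large $K$, Chernoff's bound shows that with high probability each subcube contained in $\Omega$ holds at least $cnh_0^d$ points, and each $Q^*$ holds at most $Cnh_0^d$ points.

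Let $Q$ meet $\Omega^+$. The oscillation of $\varphi$ over the base of $Q$ is at most $h_0$. So either $Q$ or the third cube above it lies in $\Omega$. Call this cube $Q_1$, and note that $Q_1\subset Q^*$.

Let $g$ be the fitted polynomial minus the Taylor polynomial of $F$ at the center of $Q$. Least squares is an orthogonal projection that reproduces polynomials. Hence
$$\sum_{x_i\in Q^*}|g(x_i)|^2\lesssim nh_0^{d+2\beta}.$$
By (A.1), each component of $g$ is at least half its maximum modulus on $Q_1$ throughout some subcube of $Q_1$. It follows that $\|g\|_{\infty,Q_1}\lesssim h_0^\beta$, and so $|D^jg|\lesssim h_0^{\beta-j}$ on $Q$. Adding the Taylor remainder completes the proof. ∎

**Lemma A.3.** *In a boundary chart, for every $w$-cube $Q$ and every $s>0$,*
$$\Pr\big(\|\widehat\varphi-\varphi\|_{\infty,Q}>Cw^\gamma+s\big)\le C\exp(-cnw^{d-1}s).$$

*Proof.* Let $s\le1/2$, and divide $Q$ into $m^{d-1}$ equal subcubes. Except with probability $m^{d-1}\exp(-cnw^{d-1}s)$, above each subcube there is an observation with $x_d\le\varphi(x')+s$. Assume this event.

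Lowering a Taylor polynomial gives a polynomial $g_0$ with $\varphi-Cw^\gamma\le g_0\le\varphi$ on $Q$. It is feasible in (2.2). Let $g$ be any feasible polynomial with $\int_Qg\ge\int_Qg_0$, and put $v=g-g_0$. Then $v\le s+Cw^\gamma$ at some point of each subcube. Since $\int_Qv\ge0$, (A.1) gives
$$\|v\|_{\infty,Q}\le\frac{2C_0}{|Q|}\int_Qv_+\le2C_0\Big(s+Cw^\gamma+\frac{C_0}m\|v\|_{\infty,Q}\Big).$$
Thus $\|v\|_{\infty,Q}\le4C_0(s+Cw^\gamma)$. In particular, the maximum in (2.2) is attained, and every solution is within $C(s+w^\gamma)$ of $\varphi$.

Truncation does not increase the error, and it keeps the error below $4$. Adjusting the constants therefore covers all $s>0$. ∎

Below, $q\in(1,\infty]$ is the conjugate exponent of $p$, and gradients on $M$ are tangential.

**Lemma A.4.** *If $P'$ is a probability measure with a density on $M$, then $W_p(P',P)\le p\Lambda$, where*
$$\Lambda=\sup\Big\{\int u\,d(P'-P):u\text{ Lipschitz},\ \|\nabla u\|_{L^q(P)}\le1\Big\}.$$
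*Moreover, $\|u-\int u\,dP\|_{L^q(P)}\lesssim\|\nabla u\|_{L^q(P)}$ for all Lipschitz $u$.*

*Proof.* For $p=1$ the first claim follows from Kantorovich–Rubinstein duality. Let $p>1$. For Lipschitz $u$, put $u_0=u$ and
$$u_s(z)=\min_{z'\in M}\Big\{u(z')+\frac{|z-z'|^p}{ps^{p-1}}\Big\}.$$
This function is Lipschitz on $[0,1]\times M$. At an interior point of differentiability, its derivatives equal those of the expression in braces at a minimizer, because that expression touches it from above. Hence $\partial_su_s\le-|\nabla u_s|^q/q$ almost everywhere.

Let $\zeta(s)=1-(1-s)^p$. Differentiate the integral of $u_s$ against $(1-\zeta)P+\zeta P'$ and apply Young's inequality:
$$\int u_1\,dP'-\int u\,dP\le\int_0^1\Big(\zeta'\Lambda\|\nabla u_s\|_{L^q(P)}-\frac{1-\zeta}q\|\nabla u_s\|^q_{L^q(P)}\Big)ds\le\frac{\Lambda^p}p\int_0^1\frac{(\zeta')^p}{(1-\zeta)^{p-1}}\,ds .$$
The last integral equals $p^p$. By Kantorovich duality, the supremum of the left side over $u$ is $W_p^p/p$. This proves the first claim.

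Each $\Phi_k(\Omega_k)$ is uniformly bi-Lipschitz to a cube, so it satisfies the Poincaré inequality. Since $M$ is connected, any two of the balls $B(z_k,1/2)$ are joined by a chain of at most $N$ of them in which consecutive balls share a point $z\in M$. The two corresponding charts both contain $M\cap B(z,1/2)$, which has mass at least $c$. Comparing the chart averages of $u$ along the chain proves the second claim. ∎

Let $A_\delta$ denote averaging over $\delta$-cubes. Let $\mathcal U$ be the set of Lipschitz functions on $\Omega$ with $\|u\|_q+\|\nabla u\|_q\le1$.

**Lemma A.5.** *Let $u\in\mathcal U$.*

*(a) The function $u$ has an extension to $R$ with $\|u\|_q+\|\nabla u\|_q\lesssim1$ and $\|u-A_\delta u\|_q\lesssim\delta$.*

*(b) The trace $U(x')=u(x',\varphi(x'))$ satisfies $\|U\|_q\lesssim1$ and $\|U-A_\delta U\|_q\lesssim\delta^{1/p}$ on $I$.*

*(c) Suppose a function $v$ on $I$ or $R$ satisfies $\|v\|_q\lesssim1$ and $\|v-A_\delta v\|_q\lesssim\delta^\sigma$ for all $\delta$. Then for every function $\xi$ and every mesh $\delta_*$,*
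$$\Big|\int v\xi\Big|\lesssim\delta_*^\sigma\|\xi\|_p+\sum_{\delta_*\le\delta\le1}\delta^\sigma\|A_\delta\xi\|_p ,$$
*where the sum is over powers of two.*

*Proof.* (a) Put $u(x',\varphi(x')-s)=u(x',\varphi(x')+s/4)$ for $s>0$, and apply the Poincaré inequality on each cube.

(b) Let $v(x',s)=u(x',\varphi(x')+s)$ for $0\le s\le1/2$. On a $\delta$-cube $Q\subset I$ with $\delta\le1/2$, let $B_\delta$ be the average of $v$ over $Q\times[0,\delta]$. If $\delta\le1/4$ and $\widetilde Q$ is the parent of $Q$, the Poincaré inequality gives
$$|B_\delta-B_{2\delta}|\lesssim\delta^{1-d/q}\|\nabla v\|_{L^q(\widetilde Q\times[0,2\delta])}\quad\text{on }Q.$$
Therefore $\|B_\delta-B_{2\delta}\|_{L^q(I)}\lesssim\delta^{1-1/q}=\delta^{1/p}$. Since $B_\delta\to U$ as $\delta\to0$, summation gives $\|U-B_\delta\|_q\lesssim\delta^{1/p}$. Now use $\|B_{1/2}\|_q\lesssim1$ and $\|U-A_\delta U\|_q\le2\|U-B_\delta\|_q$.

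(c) Write
$$v=A_1v+\sum_{\delta_*\le\delta\le1/2}(A_\delta-A_{2\delta})v+(v-A_{\delta_*}v).$$
Against a function that is constant on $\delta$-cubes, $\xi$ may be replaced by $A_\delta\xi$. Apply Hölder's inequality to each term. ∎

## A.2 Proof of Theorem 4.1

**Upper bound.** With (3.1), Lemma A.3 and a union bound give $\|\widehat\varphi-\varphi\|_\infty\lesssim w^\gamma$ with high probability. We have $w^\gamma=o(h_0)$, because $(\gamma-1)(d-1)>0$. So the estimated domain lies in $\Omega^+$, where Lemma A.2 applies.

The map $\Phi$ is Lipschitz and the boxes cover $M$. Hence both Hausdorff errors are $O(w^\gamma+h_0^\beta)$, which is $O(w^\gamma)$ because $\gamma\le\beta$. If $\partial M=\emptyset$, all charts are interior and the error is $O(h_0^\beta)$.

The exceptional events contribute $O(n^{-2})$ to the risk. In the closed case only Lemmas A.1 and A.2 are used, and increasing $K$ makes their failure probability $O(n^{-\beta/d})$.

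**Lower bound.** Fix a smooth convex body $G\subset\{x_d\ge0\}\subset\mathbb R^d$ that contains $[-2,2]^{d-1}\times[0,2]$, and regard it as a subset of $\mathbb R^D$. For a small function $\varphi$ supported inside $I$, let $G_\varphi$ be obtained from $G$ by replacing $I\times[0,1]$ with $\{x'\in I,\ \varphi(x')\le x_d\le1\}$.

If $\|\varphi\|_{C^\gamma}\le C$, the uniform distribution on $G_\varphi$ satisfies (A1)–(A3) for small $r_0$ and large $L$. Indeed, take $F_z=0$ and, for $z$ near the boundary, let the last tangent axis be the inward normal at a nearest boundary point.

Let $w$ be $(c_0\log n/n)^{1/(\gamma+d-1)}$, rounded up to a power of two. Take a smooth $\psi\ge0$ supported inside the unit cube, with maximum one. Let $\psi_Q$ be its rescaling to a $w$-cube $Q\subset I$. There are $N_w\asymp w^{1-d}$ such cubes. Put $G_Q=G_{w^\gamma\psi_Q}$.

The dents $G\setminus G_Q$ are disjoint, and each has relative volume $v\le Cc_0\log n/n$. The point of $\partial G$ below the top of a dent is at distance at least $w^\gamma/2$ from $G_Q$. So both $d_H(G,G_Q)$ and $d_H(\partial G,\partial G_Q)$ are at least $w^\gamma/2$.

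The likelihood ratio of a sample from $G_Q$ to a sample from $G$ is
$$\mathcal L_Q=(1-v)^{-3n}\,\mathbf 1\{\text{the dent contains no observation}\}.$$
Under $G$ we have $\mathbb E\mathcal L_Q^2=(1-v)^{-3n}$. For $Q\ne Q'$ we have $\mathbb E\mathcal L_Q\mathcal L_{Q'}=\{(1-2v)/(1-v)^2\}^{3n}\le1$. The $\chi^2$ divergence of the uniform mixture of the alternatives from the null is therefore at most
$$N_w^{-1}(1-v)^{-3n}\lesssim w^{d-1}n^{Cc_0}.$$
For small $c_0$ this tends to zero. Thus no test separates $G$ from the mixture. Every estimator of either set then errs by at least $w^\gamma/4$, with probability bounded below, under one of the hypotheses. ∎

## A.3 Proof of Theorem 4.2

**Upper bound.** With (3.2) we have $n\varepsilon w^{d-1}\asymp1$. Also $\tau/w$ and $\tau/h$ tend to zero polynomially fast. Lemma A.3 gives, for every $w$-cube $Q$ and every $j\ge1$,
$$\Pr\big(\|\widehat\varphi-\varphi\|_{\infty,Q}>(j-1)\varepsilon\big)\le Ce^{-cj}.\tag{A.2}$$

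Let $\mathcal E$ be the event that Lemma A.2 holds and $\|\widehat\varphi-\varphi\|_\infty<\tau$ in all charts. For large $K$ it has high probability. On $\mathcal E$, the core lies in $\Omega$ and the shells cover $\Omega\setminus\Omega^-$. We work on $\mathcal E$, and write $\mathbb E_3$ for expectation over $\mathcal X_3$.

We use one moment bound throughout. If $|g|\lesssim\mathbf 1_S$, $|S|\lesssim v$ and $nv\gtrsim1$, then
$$\Big(\mathbb E_3\Big|\int g\,dP_n-\int_\Omega g\rho\Big|^p\Big)^{1/p}\lesssim(v/n)^{1/2}.\tag{A.3}$$
This follows from the variance for $p\le2$ and from Rosenthal's inequality for $p>2$.

*Step 1: the core.* Each cell $V$ contains an $h$-cube and lies in a vertical stack $V^*$ of boundedly many $h$-cubes. These stacks can be taken disjoint. By norm equivalence, $|e_i|\lesssim h^{-d/2}$ on $V$. So the cellwise orthogonal projection $\Pi$ onto polynomials is bounded on $L^\infty$, and $\|\Pi\rho-\rho\|_\infty\lesssim h^\alpha$ on $\Omega^-$.

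The function $\Pi\rho-\rho$ has mean zero on each cell. Extend $u\in\mathcal U$ by Lemma A.5(a), and subtract its average over $V^*$ on each cell. The Poincaré inequality gives
$$\Big|\int_{\Omega^-}u(\Pi\rho-\rho)\Big|\lesssim h^{\alpha+1}\sum_V\int_{V^*}|\nabla u|\lesssim h^{\alpha+1}.$$

Put $\xi=\widehat\rho^{\,\rm core}-\Pi\rho$ on $\Omega^-$ and $\xi=0$ elsewhere. By (A.3), $\mathbb E_3\|\xi\|_p\lesssim(nh^d)^{-1/2}$. For a $\delta$-cube $Q$ with $\delta\ge h$,
$$\int_Q\xi=\int\Pi\mathbf 1_Q\,dP_n-\int_\Omega(\Pi\mathbf 1_Q)\rho .$$
The function $\Pi\mathbf 1_Q$ is bounded and is supported on a set of volume $O(\delta^d)$. Hence $\mathbb E_3\|A_\delta\xi\|_p\lesssim(n\delta^d)^{-1/2}$. Lemma A.5(c) with $\sigma=1$ now yields
$$\mathbb E_3\sup_{u\in\mathcal U}\Big|\int_{\Omega^-}u(\widehat\rho^{\,\rm core}-\rho)\Big|\lesssim h^{\alpha+1}+n^{-1/2}\sum_{h\le\delta\le1}\delta^{1-d/2}\lesssim h^{\alpha+1},\tag{A.4}$$
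where the last step uses $d\ge3$.

Bernstein's inequality, applied to the coefficients on each cell, also gives $\|\xi\|_\infty\lesssim\{\log n/(nh^d)\}^{1/2}\to0$ with high probability. So $\widehat\rho^{\,\rm core}$ is positive on the core with high probability.

*Step 2: reduction of the rim to the boundary.* Consider a boundary chart, and put
$$\lambda_j(x')=\int\rho\,\mathbf 1_{\Omega\cap S_j}\,dx_d,\qquad \xi_j=\widehat\lambda_j-A_{w_j}\lambda_j .$$
Then $0\le\lambda_j\lesssim\varepsilon$. For $\delta\ge w_j$, apply (A.3) with $v=\varepsilon\delta^{d-1}$ to get
$$\mathbb E_3\|A_\delta\xi_j\|_p\lesssim\Big(\frac{\varepsilon}{n\delta^{d-1}}\Big)^{1/2}\asymp\varepsilon\Big(\frac w\delta\Big)^{(d-1)/2}.\tag{A.5}$$
Since $\xi_j=A_{w_j}\xi_j$, it follows that $\mathbb E_3\|\widehat\lambda_j\|_p\lesssim\varepsilon$.

Both $\widehat\rho^{\,\rm rim}$ and $\rho\mathbf 1_{\Omega\setminus\Omega^-}$ are supported where $0\le x_d-\varphi(x')\le3\tau$. In this strip,
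$$|u(x)-U(x')|\le\int_0^{3\tau}|\partial_du(x',\varphi(x')+s)|\,ds,$$
and the right side has $L^q(I)$ norm at most $(3\tau)^{1/p}$. Consequently,
$$\int u\big(\widehat\rho^{\,\rm rim}-\rho\mathbf 1_{\Omega\setminus\Omega^-}\big)=\sum_j\int_IU(A_{w_j}\lambda_j-\lambda_j)+\sum_j\int_IU\xi_j+O\Big(\tau^{1/p}\sum_j\big(\|\widehat\lambda_j\|_p+\|\lambda_j\|_p\big)\Big).\tag{A.6}$$
The last term has expectation $O(\tau^{1+1/p})$. This is $o(\varepsilon w^{1/p})$, because $\gamma>1$.

*Step 3: the bias of the shells.* Suppose $|\widehat\varphi-\varphi|(x')\le(j-1)\varepsilon$. Then over $x'$ the upper half of $S_j$ lies in $\Omega$ and the lower half lies outside, up to endpoints. In that case
$$\lambda_j(x')=\varepsilon\rho(x',\varphi(x'))+O(\varepsilon\tau^{\alpha\wedge1}).$$
Let $D_j\subset I$ be the set of all other $x'$. By (A.2), $\mathbb E|D_j|\le Ce^{-cj}$. The function $\rho(x',\varphi(x'))$ is Hölder of order $\alpha\wedge1$, and $\tau\le w_j$. Therefore
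$$\|\lambda_j-A_{w_j}\lambda_j\|_p\lesssim\varepsilon\big(w_j^{\alpha\wedge1}+|D_j|^{1/p}\big).$$

In the first sum of (A.6), we may replace $U$ by $U-A_{w_j}U$ in the $j$-th term. By Lemma A.5(b) and Jensen's inequality, the supremum of that sum over $\mathcal U$ has expectation on $\mathcal E$ at most
$$C\varepsilon w^{1/p}\sum_{j\le J}j^{2/p}\big((j^2w)^{\alpha\wedge1}+e^{-cj/p}\big)\lesssim\varepsilon w^{1/p}.$$

*Step 4: the fluctuation of the shells.* Put $\theta=(d-1)/2-1/p\ge0$. Apply Lemma A.5(c) with $\sigma=1/p$ and $\delta_*=w_j$, and then (A.5):
$$\mathbb E_3\sup_{u\in\mathcal U}\Big|\sum_j\int_IU\xi_j\Big|\lesssim\varepsilon w^{1/p}\sum_{j\le J}\ \sum_{w_j\le\delta\le1}(w/\delta)^\theta .$$
If $\theta>1/2$, the double sum is at most $C\sum_jj^{-2\theta}<\infty$.

If $\theta\le1/2$, the double sum is $O(\log^2n)$. In this case $d-1\le1+2/p<\gamma+2/p$, so $(\gamma+1/p)/(\gamma+d-1)>1/2$. Hence $\varepsilon w^{1/p}\log^2n\lesssim n^{-1/2}\lesssim h^{\alpha+1}$.

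Define $\Delta_k=\sup_{u\in\mathcal U}|\int_{\Omega_k}u(\widehat\rho_k-\rho_k)|$. Steps 1–4 show that in every chart
$$\mathbb E[\Delta_k\mathbf 1_{\mathcal E}]\lesssim h^{\alpha+1}+\varepsilon w^{1/p},\qquad \mathbb E[\|\widehat\rho_k\|_p\mathbf 1_{\mathcal E}]\lesssim1.\tag{A.7}$$

*Step 5: joining the charts.* Assume $\mathcal E$ and that all core estimates are positive. Then the fallback $\delta_{X_1}$ is not used. Define $\nu'$ by (2.3), keeping the same weights but pushing forward by $\Phi_k$ instead of $\widehat\Phi_k$. Let $P'$ be its normalization. Then $P'$ has a density on $M$, and Lemma A.2 gives $W_p(\widehat P,P')\lesssim h_0^\beta$.

On $M$ the weights $\chi_k$ sum to one, and each is supported in its own box. Let $u$ be Lipschitz with $\|u\|_{L^q(P)}+\|\nabla u\|_{L^q(P)}\lesssim1$. Then $(\chi_ku)\circ\Phi_k$ is a bounded multiple of a member of $\mathcal U$. Also $|\chi_k\circ\widehat\Phi_k-\chi_k\circ\Phi_k|\lesssim h_0^\beta$. Thus
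$$\Big|\int u\,d(\nu'-P)\Big|\lesssim\Delta:=\sum_k\big(\Delta_k+h_0^\beta\|\widehat\rho_k\|_p\big).$$
Taking $u=1$ shows that $|\nu'(M)-1|\lesssim\Delta$.

If $\nu'(M)<1/2$, then $\Delta\ge c$, and $W_p(P',P)\lesssim\Delta$ because $M$ has bounded diameter. Otherwise, center $u$ so that $\int u\,dP=0$. Then
$$\int u\,d(P'-P)=\frac1{\nu'(M)}\int u\,d(\nu'-P),$$
and the two parts of Lemma A.4 again give $W_p(P',P)\lesssim\Delta$.

On the exceptional events the loss is bounded, by the fallback rule. So (A.7) yields
$$\mathbb E\,W_p(\widehat P,P)\lesssim h^{\alpha+1}+\varepsilon w^{1/p}+h_0^\beta+n^{-2}.$$
The last two terms are negligible, because $\beta\ge\alpha+1$ and $\alpha>0$. The first two are the terms of (4.1).

**Lower bound.** We use Assouad's lemma [18, Theorem 2.12] in the following form. Let $P_\omega$ be indexed by $\omega\in\{-1,1\}^{N'}$, and let $H$ be the Hamming distance. Suppose neighboring distributions have squared Hellinger distance $O(1/n)$. Then every estimator $\widehat\omega$ based on $3n$ observations satisfies $\max_\omega\mathbb E_\omega H(\widehat\omega,\omega)\ge cN'$.

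Suppose also that, for some $\eta>0$,
$$W_p(P_\omega,P_{\omega'})\gtrsim\eta\,\{H(\omega,\omega')/N'\}^{1/p}.\tag{A.8}$$
Given $\widetilde P$, let $P_{\widehat\omega}$ be a nearest member of the family. Then
$$W_p(\widetilde P,P_\omega)\ge\tfrac12W_p(P_{\widehat\omega},P_\omega)\gtrsim\eta\,H(\widehat\omega,\omega)/N'.$$
So the minimax risk is at least $c\eta$.

To verify (A.8), let $u$ be $(C/\delta)$-Lipschitz and vanish outside a set $S$. Then
$$|u(x)-u(\tilde x)|\le C\delta^{-1}|x-\tilde x|\,\{\mathbf 1_S(x)+\mathbf 1_S(\tilde x)\}.$$
Integrate against an optimal coupling and apply Hölder's inequality. For distributions on $\mathbb R^d$ with bounded densities, this gives
$$\Big|\int u\,d(P_\omega-P_{\omega'})\Big|\lesssim\delta^{-1}|S|^{1/q}\,W_p(P_\omega,P_{\omega'}).\tag{A.9}$$

*The boundary term.* Take $w$ and $\varepsilon$ from (3.2). Let $\psi\ne0$ be smooth and supported inside the unit cube of $\mathbb R^{d-1}$, with $\int\psi=0$. Put $\varphi_\omega=\varepsilon\sum_Q\omega_Q\psi_Q$, where the sum is over the $N'\asymp w^{1-d}$ cubes of side $w$ in $I$. Then $\|\varphi_\omega\|_{C^\gamma}\le C$.

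Let $P_\omega$ be uniform on the body $G_{\varphi_\omega}$ of Section A.2. All these bodies have volume $|G|$. Neighbors differ on a set of volume $O(\varepsilon w^{d-1})=O(1/n)$, so the Hellinger condition holds.

Fix $\omega$ and $\omega'$ at Hamming distance $H\ge1$. Let $\zeta$ be a smooth function supported in $[-1,1]$ and equal to one near zero. Put
$$u(x)=\zeta(x_d/w)\sum_{Q:\ \omega_Q\ne\omega'_Q}\omega_Q\psi_Q(x').$$
Since $\varepsilon=o(w)$, the factor $\zeta(x_d/w)$ equals one wherever the two bodies differ. Hence
$$\Big|\int u\,d(P_\omega-P_{\omega'})\Big|=\frac{2\varepsilon Hw^{d-1}\|\psi\|_2^2}{|G|}.$$
Apply (A.9) with $\delta=w$ and $|S|\le2Hw^d$:
$$W_p(P_\omega,P_{\omega'})\gtrsim\varepsilon(Hw^d)^{1/p}\asymp\varepsilon w^{1/p}(H/N')^{1/p}.$$
This is (A.8) with $\eta=\varepsilon w^{1/p}\asymp n^{-(\gamma+1/p)/(\gamma+d-1)}$.

*The interior term.* This is the usual construction; compare [15]. Keep $G$ fixed, and take $\psi$ as above but in $d$ variables. Let $P_\omega$ have density
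$$|G|^{-1}\Big(1+h^\alpha\sum_Q\omega_Q\psi_Q\Big),$$
where the sum is over the $N'\asymp h^{-d}$ cubes of side $h$ in $I\times[0,1]$. These densities satisfy (A2)–(A3). Neighbors have squared Hellinger distance $O(h^{2\alpha+d})=O(1/n)$.

For $u=\sum_{Q:\,\omega_Q\ne\omega_Q'}\omega_Q\psi_Q$, the left side of (A.9) is of order $Hh^{\alpha+d}$. Taking $\delta=h$ and $|S|\le Hh^d$ gives (A.8) with $\eta=h^{\alpha+1}\asymp n^{-(\alpha+1)/(2\alpha+d)}$.

The larger of the two lower bounds is at least half their sum. This proves (4.1). ∎

## A.4 Proof of Corollary 4.1

Consider a parametrization whose derivatives are bounded and whose differential has singular values at least one. Its tangent projector is a Lipschitz function of the first derivatives. Its second fundamental form is a Lipschitz function of the first two derivatives. Part 1 therefore follows from Lemma A.2.

For part 2, work on the event used in Section A.2, where truncation of $\widehat\varphi$ is inactive. On each $w$-cube, $\widehat\varphi$ differs from a Taylor polynomial of $\varphi$ by a polynomial of size $O(w^\gamma)$. Norm equivalence gives $|D^i\widehat\varphi-D^i\varphi|\lesssim w^{\gamma-i}$ for integers $i<\gamma$.

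For the same $i$, Lemma A.2 and the smoothness of $F$ give
$$\big|D^i\widehat F(x',\widehat\varphi(x'))-D^iF(x',\varphi(x'))\big|\lesssim h_0^{\beta-i}+w^{\gamma\min(1,\beta-i)}\lesssim w^{\gamma-i}.$$
Here we used $h_0\le w$ and $\gamma\le\beta$. By the chain rule, the derivatives of order at most $j$ of the two parametrizations of the boundary differ by $O(w^{\gamma-j})$. ∎
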